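# The 2-Token Theorem for Timed Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a timed parity automaton is history-deterministic if and only if Eve wins its 2-token game. History-determinism of timed parity automata is therefore decidable, and it is EXPTIME-complete. Decidability was previously known only for safety and reachability acceptance. We also prove that history-deterministic timed Büchi automata are determinisable, and that history-determinism, good-for-gameness and guidability coincide for timed parity automata. The characterisation follows from a general theorem on infinite-state automata, which also covers register automata and contains the 2-token theorem for finite automata.

## 1. Introduction

An automaton is *history-deterministic* (HD) if it has a *resolver*: a strategy that chooses transitions from the input read so far and produces an accepting run on every accepted word [HP06]. Bose, Henzinger, Lehtinen, Schewe and Totzke [BHLST24] showed that inclusion, universality and synthesis are decidable for HD timed parity automata, although they are undecidable for timed automata in general. They left open whether one can recognise the automata to which these algorithms apply.

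The definition gives no algorithm. It describes a timed game, the *letter game*, whose winning condition involves a nondeterministic timed automaton. Such games are undecidable in general, even with one clock [LLPP26].

### Previous results

*Timed automata.* The following are proved in [BHLST24].

- For safety and reachability acceptance, history-determinism is decidable in EXPTIME, implies determinisability, and coincides with being good for games.
- Some HD timed coBüchi automaton has no equivalent deterministic timed parity automaton.

That paper leaves decidability and the comparison with good-for-gameness open, already for Büchi and coBüchi acceptance. It conjectures that HD timed Büchi automata are determinisable. Boker, Henzinger, Lehtinen and Prakash [BHLP24] proved that history-determinism equals guidability for timed safety and reachability automata, and left general acceptance conditions open.

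*Finite automata.* In the *2-token game* of Bagnol and Kuperberg [BK18], Adam supplies a word, Eve builds one run on it, and Adam builds two. Eve must accept if either of Adam's runs does. This game characterises history-determinism for finite Büchi automata [BK18] and coBüchi automata [BKLS20]. The 2-Token Theorem of Lehtinen and Prakash [LP25] extends this to all finite parity automata. For these, the decision problem is now known to be NP-complete [LPS26].

### New results

Timed automata have any number of clocks, binary constants, and no silent transitions. As in [BHLST24], guards may compare clock differences.

**Theorem A.** A timed parity automaton is HD if and only if Eve wins its 2-token game. Deciding history-determinism is EXPTIME-complete, with the number of priorities part of the input.

**Theorem B.** A timed parity automaton is HD if and only if it is good for timed games, if and only if it is guidable. Its letter game is determined.

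**Theorem C.** Every HD timed Büchi automaton with $n$ clocks is effectively equivalent to a deterministic timed Büchi automaton of exponential size with $2n+1$ clocks.

**Theorem D.** The 2-token game characterises history-determinism of register parity automata without guessing over $(\mathbb R,<)$, $(\mathbb Q,<)$ and $(\mathbb N,=)$. Their history-determinism is decidable in EXPTIME.

Theorems A–C are stated over all timed words. Section 4.3 reduces the time-divergent and strictly monotone conventions to this one, with one extra clock each. Theorem A also decides good-enough realisability of deterministic timed parity specifications (Corollary 9).

### Method

We follow the overall plan of [LP25], which builds on [KS15, AJP24]. One prunes the automaton so that Eve wins everywhere, finds states that "dominate themselves" with respect to the least priority, and inducts on the number of priorities.

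In a finite automaton, self-dominating states come from a repetition in a chain of dominations. A chain of clock valuations need never repeat. We instead add *limit states*, whose clocks are displaced infinitesimally, and show that Eve's winning regions are closed under limits. The limit of a chain then dominates itself.

To obtain the chain, we introduce a *race game* with a separate pacing token and apply a minimality argument. This replaces the normalisations by strongly connected components, ranks and Zielonka trees in [LP25]. The proof does not use the finite 2-token theorem.

## 2. Automata, token games and limits

### 2.1 Token games

An *automaton* is a tuple $A=(Q,\Sigma,D,\delta,\lambda)$. The sets $Q$ and $\Sigma$ are arbitrary, $D$ is a finite set of *directions*, and
$$\delta:Q\times\Sigma\times D\to Q,\qquad \lambda:Q\times\Sigma\times D\to\mathbb N\cup\{\bot\},$$
where the *labelling* $\lambda$ has finite image. A *transition* is a triple $(q,a,d)$ with $\lambda(q,a,d)\ne\bot$. Its label is its *priority* and its target is $\delta(q,a,d)$. Every state has a transition on every letter.

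A run is accepting if the least priority it sees infinitely often is even. We write $L(q)$ for the language accepted from $q$. A *letter strategy* from $q$ builds a run from $q$, choosing each transition from the letters read so far, including the current one. It is a *resolver* if its run is accepting on every word of $L(q)$.

In a *token game* from $(q;p_1,\dots,p_k)$, Eve has a token on $q$ and Adam has tokens on $p_1,\dots,p_k$. In each round Adam picks a letter, Eve moves her token along a transition on that letter, and then Adam does the same with each of his tokens. The *outcome* is the sequence of $(k+1)$-tuples of priorities. The winning condition is always an $\omega$-regular set of outcomes.

The *matching condition* says that Eve's run is accepting if one of Adam's runs is. We write $G(q;p_1,\dots,p_k)$ if Eve wins with this condition. Thus she wins the 2-token game from $q$ when $G(q;q,q)$.

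Eve can move imaginary tokens and feed their moves to her strategies, as in [BK18]. Together with prefix independence, this gives three facts.

- **(M1)** $G(q;p_1,\dots,p_k)$ is preserved by permuting or dropping Adam's tokens, and implies $L(p_i)\subseteq L(q)$.
- **(M2)** $G(q;p_1,\dots,p_k)$ and $G(p_1;r_1,\dots,r_l)$ imply $G(q;r_1,\dots,r_l,p_2,\dots,p_k)$. Here Eve moves an imaginary token from $p_1$ by the second strategy.
- **(M3)** $G$ holds at every position reached by a winning strategy for the matching condition.

### 2.2 Finitary automata

An automaton is *finitary* if each set $Q^k$, and also $Q\times\Sigma$, comes with a partition into finitely many *types* satisfying (F1)–(F3) below. We write $\mathrm{tp}$ for the type and call a union of types *definable*. We apply $\delta$ to tuples componentwise.

- **(F1)** $\mathrm{tp}(q,a)$ determines $\mathrm{tp}(q)$, all labels $\lambda(q,a,d)$, and the type of the tuple $(\delta(q,a,d))_{d\in D}$.
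- **(F2)** If $\mathrm{tp}(\bar q)=\mathrm{tp}(\bar q')$, then for every letter $a$ there is a letter $a'$ such that $\mathrm{tp}(q_i,a)=\mathrm{tp}(q'_i,a')$ for all $i$, and $\mathrm{tp}(\delta(\bar q,a,\bar d))=\mathrm{tp}(\delta(\bar q',a',\bar d))$ for all $\bar d$.
- **(F3)** The definable relations on $Q$ are closed under first-order definitions without equality.

A labelling or a set of transitions is *definable* if it depends only on $\mathrm{tp}(q,a)$ and $d$. For timed automata, types will be regions.

For $u\in(\Sigma\times D)^+$, let $\lambda(q,u)$ be the last label met when following $u$ from $q$. We say that $q_j$ *converges* to $z$ if, for every $u$, we have $\lambda(q_j,u)=\lambda(z,u)$ for all large $j$.

**Lemma 1.** Consider a token game on a finitary automaton.

1. It is determined, and Eve's winning region is definable.
2. If Eve wins from positions $\bar q_j$ that converge componentwise to $\bar z$, then she wins from $\bar z$.

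*Proof.* The *effect* of a letter $a$ at a position $\bar q$ is the list of all labels $\lambda(q_i,a,d)$ and all types $\mathrm{tp}(\delta(\bar q,a,\bar d))$. By (F2), the set of available effects depends only on $\mathrm{tp}(\bar q)$.

This gives a finite *quotient game* on types. In each round Adam picks an available effect, and the players then pick directions with labels other than $\bot$. By [BL69], from each type one player has a finite-memory winning strategy. The strategy lifts to every position of that type: Eve observes effects, and Adam plays letters with the prescribed effects. This proves (1).

For (2), fix a finite-memory winning strategy for each type from which Eve wins. Its outcomes are the label sequences of the infinite paths from a vertex of a finite graph, so they form a closed set. The union $S$ of these finitely many sets is closed and consists of winning outcomes. From each $\bar q_j$, Eve has a strategy $\sigma_j$ that forces the outcome into $S$.

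View each $\sigma_j$ as a map from histories of letters and directions to the finite set $D$. Fix a nonprincipal ultrafilter on $\mathbb N$, and let $\sigma(h)$ be the value of $\sigma_j(h)$ for almost all $j$ in the sense of this ultrafilter.

Consider a finite play from $\bar z$ that follows $\sigma$. For almost all $j$, the same letters and directions follow $\sigma_j$ and have the same labels from $\bar q_j$. Hence the moves of $\sigma$ are legal, and every prefix of an outcome of $\sigma$ is a prefix of a member of $S$. Since $S$ is closed, $\sigma$ wins. ∎

### 2.3 The general theorem

A class $\mathcal C$ of finitary automata is *admissible* if the following hold for every $A\in\mathcal C$.

- **(C1)** Every automaton obtained from $A$ by substituting a definable labelling, keeping the types, belongs to $\mathcal C$.
- **(C2)** For each $m$, the class contains an automaton obtained from $A$ by redirecting all transitions of priority $m$ into a new set of sink states that cannot be left. The redirected transitions, and all transitions from sink states, have priority $m+2$.
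- **(C3)** Some $\widehat A\in\mathcal C$ extends $A$ by additional states, with no additional priorities, so that every sequence of states of $A$ has a subsequence that converges in $\widehat A$.

In (C3), the letters, the directions, and the maps $\delta,\lambda$ on old states are unchanged.

**Main Theorem.** Let $A$ belong to an admissible class. A state $q_0$ of $A$ has a resolver if and only if $G(q_0;q_0,q_0)$.

Finite automata form an admissible class, with singleton types and $\widehat A=A$. This special case is the theorem of [LP25].

## 3. Proof of the Main Theorem

A resolver wins the 2-token game by ignoring Adam's tokens. Conversely, suppose $G(q_0;q_0,q_0)$, and let the priorities lie in $[m,K]$. We use induction on $K-m$, over all automata of the class.

If $K=m$, every letter strategy is a resolver. Assume $K>m$. After shifting priorities by an even number, $m\in\{0,1\}$.

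### 3.1 A minimal refinement

Write $q\sqsupseteq p$ for $G(q;p,p)$. This relation is definable, and it is transitive by (M1) and (M2). Put
$$U=\{q:q\sqsupseteq q\},\qquad q\approx p\iff q\sqsupseteq p\text{ and }p\sqsupseteq q.$$
Then $q_0\in U$, and $\approx$ is an equivalence relation on $U$. Both stay fixed when we modify $A$, and "equivalent" will refer to $\approx$. By (M2), $G(q;p_1,\dots,p_k)$ holds whenever all its arguments are equivalent.

A *refinement* is an automaton $A'$ obtained by a definable relabelling of $A$, with priorities in $[m,K]$, such that:

- **(N1)** Every run of $A'$ from $U$ is a run of $A$, and it is accepting in $A'$ exactly when it is accepting in $A$. Each state of $U$ has the same language in $A'$ as in $A$.
- **(N2)** In $A'$, any two successors of equivalent states on the same letter are equivalent.
- **(N3)** In $A'$, $G(q;p_1,p_2)$ holds for all equivalent $q,p_1,p_2$.

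The next lemma adapts [LP25, Theorem 3.1].

**Lemma 2.** A refinement exists.

*Proof.* Call an $a$-transition from $q\in U$ to $q'$ *good* if $q'\sqsupseteq r$ for every $a$-successor $r$ of $q$. Goodness is definable by (F1) and (F3). Eve's first move in a winning strategy from $(q;q,q)$ is good, so good transitions exist on every letter.

Suppose $p\approx q$, and let good $a$-transitions lead from them to $p'$ and $q'$. Eve's winning move from $(q;p,p)$ gives a successor $q''$ of $q$ with $q''\sqsupseteq p'$. Thus $q'\sqsupseteq q''\sqsupseteq p'$, and by symmetry $p'\approx q'$.

We claim that Eve wins from any equivalent triple $(q;p_1,p_2)$ using only good transitions, even if Adam uses arbitrary ones. She follows a winning strategy from $(q;q,q,p_1,p_2)$, and moves the two additional tokens together along good transitions.

Suppose her state $s$ is equivalent to their common state $r$, and that the next round leads to $s'$ and $r'$. By (M3) and (M1), $s'\sqsupseteq r'$. Also, $r'$ is equivalent to the target of a good transition from $s$ on the same letter. So her transition is good, and $s'\approx r'$. The claim follows by induction.

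Deleting the transitions from $U$ that are not good therefore gives a refinement. ∎

The *weight* of a refinement is a sum over the finitely many pairs consisting of a type of $Q\times\Sigma$ and a direction. A label $\bot$ contributes $0$, and a priority $c$ contributes $c+1$.

**From now on, $A$ is a refinement of minimum weight.** By (N1), it suffices to find a resolver for this automaton. By (N3) and (M2), $G$ still holds on all equivalent tuples. Equivalent states have the same language, so (N2) gives:
$$\text{if a run on }u\text{ leads from }p\in U\text{ to }q,\text{ then }L(q)=\{w:uw\in L(p)\}.\tag{1}$$

Call $Z\subseteq U$ a *trap* if every transition from $Z$ of priority other than $m$ ends in $Z$.

**Lemma 3.** Let $Z\subseteq U$ be definable.

1. If $Z$ is a trap, so is $U\setminus Z$.
2. If $Z$ is a trap and no transition from $Z$ has priority $m+1$, then every transition from $Z$ has priority $m$.
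3. Let $m=0$, and let $E$ be a definable set of transitions from $Z$. Suppose that from each equivalent triple $(q;p_1,p_2)$ with $q\in Z$, Eve has a strategy that uses only transitions of $E$ up to and including her first $0$, and that satisfies the matching condition if she never sees $0$. Then $E$ contains every transition from $Z$.

*Proof.* For (1), give priority $m$ to all transitions from $U\setminus Z$ to $Z$. For (2), subtract $2$ from all priorities at least $m+2$ on transitions from $Z$.

Both changes preserve the acceptance of every run from $U$. This is clear for a run that originally sees $m$ infinitely often. Any other run eventually avoids $m$ and stays either inside $Z$ or outside it. From then on, its priorities are all unchanged or all lowered by $2$. So both changes give refinements, and by minimality they change nothing.

For (3), we show that Eve wins from every equivalent triple without using a transition from $Z$ outside $E$. She follows a winning strategy for the matching condition until her token is in $Z$. She then follows the given strategy until she sees $0$, and starts again.

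If she restarts infinitely often, her run is accepting. Otherwise she eventually follows one strategy forever and satisfies the matching condition. Thus deleting the transitions from $Z$ outside $E$ gives a refinement. By minimality, there are none. ∎

### 3.2 Races

For a run $\rho$, let $T(\rho)\in\mathbb N\cup\{\infty\}$ be the first round in which it sees $m$. Say that $\rho$ *beats* $\pi$ if
$$T(\rho)\le T(\pi)\ \text{ when }m=0,\qquad T(\rho)\ge T(\pi)\ \text{ when }m=1.$$

The *race* from $(q;r;p_1,p_2)$ is a token game in which Adam has three tokens. The one on $r$ is the *pacer*. Let $\rho$ be Eve's run and $\pi$ the pacer's. Eve wins if both of the following hold:

- $\rho$ beats $\pi$;
- if $T(\rho)=T(\pi)=\infty$, then the matching condition holds against the tokens from $p_1,p_2$.

Write $R(q;r;p_1,p_2)$ if she has a winning strategy. Such a strategy stays in her winning region as long as neither she nor the pacer has seen $m$.

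For $q\approx r$, write $q\rhd r$ if $R(q;r;p_1,p_2)$ holds for some $p_1,p_2\approx q$. It then holds for all $p'_1,p'_2\approx q$, because Eve can move imaginary tokens from $p_i$ using $G(p_i;p_i')$.

The relation $\rhd$ is definable. It is also transitive. If $q\rhd r\rhd s$, Eve moves an imaginary token from $r$ by the second strategy and uses it as the pacer for the first. Its value of $T$ lies between those of her run and of the real pacer, so it is infinite whenever both of those are.

**Lemma 4.** Let $p\in U$. If $m=0$, then $p\rhd q$ for some $q$. If $m=1$, then $q\rhd p$ for some $q$.

*Proof.* Let $X$ be the definable set of $p\in U$ for which the conclusion holds. If every transition from $p$ has priority $m$, then $p\rhd p$, so $p\in X$.

**Case $m=1$.** First, $X$ is a trap. Suppose $q\rhd p$ and the pacer can move from $p$ to $p'$ without seeing $1$. Eve's winning move on that letter also avoids $1$, and it reaches some $q'\rhd p'$. By Lemma 3(1), $U\setminus X$ is a trap too.

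Let $Y$ be the set of states of $U$ from which no run sees $2$ before seeing any $1$. It is definable by Lemma 1, using a condition on Adam's run alone. It is a trap, and no transition from it has priority $2$. Lemma 3(2) gives $Y\subseteq X$.

Suppose $p\in U\setminus X$. We let Adam refute $G(p;p,p,p)$, which is a contradiction. He treats his first token as the pacer and alternates two phases. Tokens not mentioned move arbitrarily.

- He steers the pacer through a transition of priority $2$ without seeing $1$. This is possible because it is outside $Y$.
- He follows a winning strategy in the race from the current position until Eve sees $1$. This strategy exists because all tokens are on equivalent states and the pacer is outside $X$. The pacer avoids $1$ throughout the phase, including its last round, since otherwise Eve would win the race.

The pacer never sees $1$, so it remains in $U\setminus X$. If a phase of the second kind lasts forever, the matching condition fails. Otherwise Eve sees $1$ infinitely often, while the pacer sees $2$ infinitely often and accepts. Adam wins in both cases.

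**Case $m=0$.** Consider an auxiliary game with two tokens for Adam. Eve must avoid $1$ until she has seen $0$, and must satisfy the matching condition if she never sees $0$. Let $V$ be the definable set of $q\in U$ from which she wins against some, equivalently all, $p_1,p_2\approx q$.

Apply Lemma 3(3) to $V$, taking for $E$ the transitions from $V$ that have priority $0$, or have priority at least $2$ and end in $V$. It shows that $V$ is a trap and that no transition from it has priority $1$. Lemma 3(2) now gives $V\subseteq X$.

Next, from $q\in X$, Eve can play a winning race against an imaginary pacer on a state equivalent to $q$. Until she sees $0$, the pacer does not see it either, so she stays in $X$. If she never sees $0$, she satisfies the matching condition. Apply Lemma 3(3) to $X$, taking for $E$ the transitions from $X$ that have priority $0$ or end in $X$. It shows that $X$ is a trap. Hence $U\setminus X$ is a trap.

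Suppose $p\in U\setminus X$. Adam again refutes $G(p;p,p,p)$ by alternating two phases.

- With his second and third tokens, he follows a winning strategy in the auxiliary game until Eve sees $1$. This strategy exists because her state is outside $V$.
- He follows a winning strategy in the race until the pacer sees $0$. This strategy exists because her state is outside $X$.

Eve sees no $0$ in either phase, including its last round, since she would then win the game of that phase. So she remains in $U\setminus X$. If a phase lasts forever, the matching condition fails. Otherwise the pacer sees $0$ infinitely often, while Eve sees $1$ infinitely often and never $0$. Adam wins in both cases. ∎

### 3.3 Passing to the limit

Let $\widehat A$ be the extension of $A$ given by (C3).

**Lemma 5.** For every $p\in U$ there is a state $z=z(p)$ of $\widehat A$ such that:

1. $G(p;z)$ and $G(z;p)$, and hence $L(z)=L(p)$;
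2. $R(z;z;z,z)$;
3. $R(p;z;z,z)$ if $m=0$, and $R(z;p;z,z)$ if $m=1$.

*Proof.* Let $m=0$. Lemma 4 gives a chain $p\rhd q_1\rhd q_2\rhd\cdots$ of equivalent states. By transitivity and (C3), we may pass to a subsequence and assume that $q_j$ converges to some $z$. For every $j$ we have
$$G(p;q_j),\quad G(q_j;p),\quad R(q_j;q_{j+1};q_j,q_j),\quad R(p;q_j;q_j,q_j).$$
Both $q_j$ and $q_{j+1}$ converge to $z$, so Lemma 1(2), applied in $\widehat A$, gives the result. For $m=1$, use a chain $\cdots\rhd q_2\rhd q_1\rhd p$ in the same way. ∎

The next lemma uses the copycat idea familiar from safety automata [BL23].

**Lemma 6.** Suppose that Eve's token and Adam's first token both start at $z$, and that her strategy guarantees that her run beats the run of that token. Fix a word $w$ and runs on $w$ for his other tokens. If the first token copies Eve's moves, then her run $\rho$ beats every run from $z$ on $w$.

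*Proof.* For a run $\pi$ from $z$ on $w$, let $\Phi(\pi)$ be Eve's run when the first token follows $\pi$. Since Eve moves first in each round, the first $j+1$ transitions of $\Phi(\pi)$ depend only on the first $j$ transitions of $\pi$. Also $\Phi(\rho)=\rho$. Hence $\Phi^j(\pi)$ agrees with $\rho$ on its first $j$ transitions.

Each $\Phi^j(\pi)$ beats $\pi$, and $T(\Phi^j(\pi))$ tends to $T(\rho)$ in $\mathbb N\cup\{\infty\}$. So $\rho$ beats $\pi$. ∎

If $m=0$, call a run *successful* when it sees $0$ or is accepting. If $m=1$, call it *successful* when it never sees $1$ and is accepting.

**Lemma 7.** If $R(z;z;z,z)$ holds in $\widehat A$, there is a letter strategy $s_z$ from $z$ whose run on a word is successful whenever some run from $z$ on that word is successful.

*Proof.* From $(z;z,z)$, let Eve follow her race strategy with an imaginary pacer that copies her. Her run $\rho$ beats every run from $z$ on the same word, by Lemma 6. It also satisfies the matching condition if $T(\rho)=\infty$.

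Suppose $K=m+1$. Then success means seeing $0$ when $m=0$, and avoiding $1$ when $m=1$. A run that beats a successful run is therefore successful. We obtain $s_z$ by letting the other two tokens copy Eve as well.

Suppose $K\ge m+2$. If one of Adam's two runs, $\pi$, is successful, then so is $\rho$:

- If $m=0$, either $\rho$ sees $0$, or neither run does. In the latter case $\pi$ is accepting, and hence so is $\rho$.
- If $m=1$, then $\pi$ avoids $1$ and is accepting. Hence $\rho$ avoids $1$ and is accepting.

Let $A^\circ$ be obtained from $\widehat A$ by (C2). Its priorities lie in $[m+1,K]$. A run of $\widehat A$ is successful exactly when the corresponding run of $A^\circ$, which enters the sink at the first $m$, is accepting.

Thus Eve wins the 2-token game from $z$ in $A^\circ$. She uses the strategy above, and imagines that any of Adam's runs that enters the sink continues arbitrarily in $\widehat A$. By the induction hypothesis, $z$ has a resolver in $A^\circ$. Let $s_z$ follow it up to and including the first $m$, and move arbitrarily afterwards. ∎

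### 3.4 The resolver

**Case $m=0$.** From a state $p\in U$, Eve takes $z=z(p)$. She plays her strategy for $R(p;z;z,z)$ against three imaginary tokens that all follow $s_z$. Whenever she sees $0$, she restarts from her new state.

Let the input be in $L(q_0)$. If she restarts infinitely often, she accepts. Otherwise consider her last start, at $p$. By (1), the remaining word is in $L(p)=L(z)$, so the run of $s_z$ is successful. This run never sees $0$, because Eve's run beats it. It is therefore accepting, and the race condition makes Eve's run accepting.

**Case $m=1$.** A *candidate* is a finite run of $A$ from $q_0$ on a prefix of the input read so far. Order candidates by length, and then lexicographically by directions. Each has finitely many predecessors.

A candidate ending in $p$ starts two imaginary runs on the rest of the input:

- its *scout* starts at $z=z(p)$ and follows $s_z$;
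- its *shadow* starts at $p$ and answers the scout using $G(p;z)$.

The candidate is *alive* until its scout sees $1$. Some candidate is always alive, since the newest ones are.

Before each round, Eve selects the first living candidate. Whenever the selection changes, and at the beginning, she starts a winning strategy for the matching condition against that candidate's shadow. She can do so because, by (N2), the shadow and her own token are on equivalent states of $A$.

Let the input be in $L(q_0)$. An accepting run avoids $1$ after some prefix, ending in a state $p$. The remaining word is in $L(p)=L(z)$, where $z=z(p)$. Apply $R(z;p;z,z)$, with the pacer following the rest of that run and the other tokens following an accepting run from $z$. This produces a successful run from $z$. By Lemma 7, this prefix is a candidate that stays alive forever.

Eve's selection therefore stabilises on the first candidate that stays alive forever. Let $z'$ be the starting state of its scout. By (1), the word read by this scout is in $L(z')$. Apply $R(z';z';z',z')$, with the scout as pacer and the other tokens following an accepting run. This produces a successful run from $z'$. By Lemma 7 the scout is accepting, hence so is the shadow, and hence so is Eve's run.

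This proves the Main Theorem. ∎

## 4. Timed and register automata

### 4.1 Timed automata are admissible

A timed word is a sequence of letters $(t,\gamma)\in\mathbb R_{\ge0}\times\Gamma$, where $t$ is a delay and $\Gamma$ is finite. Fix a set $C$ of $n$ clocks and an integer $M\ge1$. The *region* $[\nu]$ of a valuation $\nu\in\mathbb R_{\ge0}^C$ records:

- the comparisons of each $\nu(x)$ with $0,\dots,M$;
- the comparisons of $\nu(x)-\nu(y)$ with the integers, for clocks with $\nu(x),\nu(y)\le M$.

These are the usual regions of [AD94].

A *clock automaton* has states $(\ell,\nu)$, where $\ell$ ranges over finitely many locations. The type of a state and a letter is $(\ell,[\nu],[\nu+t],\gamma)$. For each direction, this type determines a label, a new location, and a set of clocks to reset in $\nu+t$. The type of a $k$-tuple of states consists of its locations and its joint region on $k$ disjoint copies of $C$.

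An ordinary timed parity automaton, completed with a rejecting sink, is a clock automaton whose directions are its edges. Guards on clock differences are first removed by storing their truth values in the location [BPDG98]. This preserves runs step by step, changes neither the clocks nor the maximal constant, and increases the numbers of locations and edges at most exponentially.

**Proposition 8.** Clock automata form an admissible class. In (C3), $\widehat A$ can be chosen with the same clocks and bound $M$, and with $(2n+1)^n$ times as many locations. If the given valuations lie in $[0,M+1]^C$ and tend to $\nu$, the limit state can be chosen with valuation $\nu$.

*Proof.* (F1) is immediate. (F2) is the time-abstract bisimulation property of regions [AD94], applied to $k$ copies of $C$.

For (F3), a region determines the region of any list of its clocks, with repetitions allowed. It remains to treat quantification. If two tuples have the same region, there is an increasing bijection $h$ of $\mathbb R_{\ge0}$, with $h(s+1)=h(s)+1$, that maps the values at most $M$ in the first tuple to the corresponding values in the second. Applying $h$ to additional clock values transfers any extension of the first tuple to an extension of the second with the same region.

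(C1) and (C2) are immediate.

For (C3), add to the location a vector $e\in\{-n,\dots,n\}^C$. Given $(\ell,e,\nu)$ and a letter $(t,\gamma)$, put $\nu_\varepsilon=\max(0,\nu+\varepsilon e)$, coordinatewise. The type
$$(\ell,[\nu_\varepsilon],[\nu_\varepsilon+t],\gamma)$$
is constant for all sufficiently small $\varepsilon>0$. It depends only on $\ell,e,[\nu],[\nu+t]$ and $\gamma$, because the perturbation preserves strict comparisons and $e$ determines how ties are broken.

Let $\widehat A$ use the label, new location and reset set that $A$ prescribes for this type. It also sets $e(x)=0$ for each reset clock $x$. Then $\widehat A$ is a clock automaton, and its part with $e=0$ is $A$.

Take a sequence of states $(\ell_j,\nu_j)$. Replacing values above $M$ by $M+1$ changes no future labels, so assume $\nu_j\in[0,M+1]^C$. Pass to a subsequence on which:

- $\ell_j$ is a constant $\ell$;
- $\nu_j$ tends to some $\nu$;
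- the relative order of $0$ and the coordinates of $\eta_j=\nu_j-\nu$ is constant.

Choose $e$ so that $0$ and the coordinates of $e$ have this same relative order.

Follow a fixed finite sequence of letters and directions from $(\ell,e,\nu)$ and from $(\ell,\nu_j)$. We claim that for all large $j$, the states after each step have the forms $(\ell',e',\mu)$ and $(\ell',\mu+\eta'_j)$, where $e'$ and $\eta'_j$ arise from $e$ and $\eta_j$ by zeroing the same coordinates.

Indeed, $\eta'_j$ tends to zero and breaks ties exactly as $e'$ does. So for large $j$ the next step uses the same type of $A$ on both sides, and therefore the same label, location and resets. The claim follows by induction, and $(\ell,\nu_j)$ converges to $(\ell,e,\nu)$. ∎

### 4.2 Proof of Theorem A

The characterisation follows from the Main Theorem and Proposition 8.

*Upper bound.* The quotient of the 2-token game uses triples of locations and regions on $3n$ clocks, so it can be built in exponential time. With $d$ priorities, its condition is a Boolean combination of three parity conditions.

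A latest appearance record [GH82] on the $3d$ pairs (token, priority) converts it to a parity game with $O(d)$ priorities, at a cost of a factor $2^{O(d\log d)}$. The resulting game has exponential size $N$. It can be solved in time $N^{O(d)}$, which is still singly exponential.

*Lower bound.* We reduce from countdown games, which are EXPTIME-complete [JSL08]. Such a game has a finite graph with positive integer edge weights, a start vertex, and a target $k\ge1$, with numbers in binary. Player 1 repeatedly picks the weight of an outgoing edge, and Player 2 picks an outgoing edge of that weight. Player 1 wins if the total becomes exactly $k$.

Use the vertices as locations and the alphabet $\{a,b\}$. There is a clock $x$ reset at every event and a clock $y$ that is never reset. At a vertex, on either letter:

- if $x$ is an outgoing weight and $y<k$, take any edge of that weight;
- if $x$ is an outgoing weight and $y=k$, go to a new location $g$;
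- otherwise, go to an accepting sink.

From $g$, the automaton reads one letter and guesses the following one. It enters an accepting sink if the guess is right and a rejecting sink if it is wrong.

This safety automaton accepts every word. It is HD exactly when Eve can avoid $g$, that is, when Player 2 wins. ∎

### 4.3 Conventions on time

Suppose only time-divergent words are admitted. Add a clock that is reset at each event at which its value is at least $1$, and call these events *ticks*. At a tick, emit the least original priority seen since the previous tick. At other events, emit a fixed odd priority at least as large as all original priorities.

A run of the new automaton accepts exactly when time diverges and the original run accepts. Büchi automata remain Büchi automata. Similarly, to forbid simultaneous events, use one more clock to send them to a rejecting sink.

In each case, the new automaton has a resolver exactly when the old one has a resolver on the admitted words.

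### 4.4 Proof of Theorem D

A register automaton over $(\mathbb R,<)$ has states $(\ell,\bar x)$ with $\bar x\in\mathbb R^n$, and reads letters $(\gamma,y)\in\Gamma\times\mathbb R$. The type of a state and a letter consists of $\ell$, $\gamma$ and the order type of $(\bar x,y)$. For each direction, it determines a label, a new location, and which of $x_1,\dots,x_n,y$ each register receives.

Types of tuples consist of locations and joint order types. Tuples with the same order type are related by an automorphism of $(\mathbb R,<)$, which gives (F2) and (F3). Properties (F1), (C1) and (C2) are immediate.

For (C3), store in the location a tag $(f,e)\in\{-n,\dots,n\}^2$ for each register. Treat a register with value $x$ as the triple $(f,x,e)$, treat an input $y$ as $(0,y,0)$, and compare triples lexicographically. Tags are copied with values. This is a register automaton, and its part with zero tags is the original one.

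Given a sequence of states, pass to a subsequence with constant location and order type, in which each register converges in $[-\infty,\infty]$ and has a constant comparison with its limit. Define the limit state as follows.

- A register with a finite limit receives that limit and $f=0$. Its $e$ records the side of approach and its order among the registers with the same limit.
- A register with an infinite limit receives value $0$ and $e=0$. Its $f$ records the sign of the limit and its order among the registers with the same limit.

All comparisons among the registers and any fixed finite set of inputs eventually agree with those in the limit state. So the subsequence converges, and the Main Theorem applies. The algorithm of Section 4.2 works with order types in place of regions.

Over $(\mathbb Q,<)$ or $(\mathbb N,=)$, interpret the same automaton over $\mathbb R$. The quotient game, on order types or equality types respectively, is unchanged. If Eve wins it, there is a resolver over $\mathbb R$, and it restricts to the smaller domain. ∎

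## 5. Games, simulation and synthesis

In the remaining constructions we let timed automata copy clocks. This is a standard abbreviation. To implement $N$ such *virtual* clocks, use $N+1$ physical clocks, and store in the location a pointer from each virtual clock to a physical one. At every event, reset a physical clock to which nothing points. Virtual resets and copies then only change pointers.

A *timed arena* is a timed automaton without an acceptance condition, not necessarily complete, whose locations belong to Eve or Adam. The owner chooses a delay and an edge. We assume that no dead end is reachable.

An automaton $A$ is *good for timed games* if, on every timed arena where Eve can force a word of $L(A)$, she can do so while building an accepting run of $A$ letter by letter [BHLST24].

It is *guidable* if it fairly simulates every timed parity automaton $B$ with $L(B)\subseteq L(A)$ [BHLP24]. This means that Eve can answer a run of $B$, transition by transition, with a run of $A$ that accepts whenever the run of $B$ does.

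**Proof of Theorem B.** A resolver witnesses both properties, and it wins the letter game.

Suppose $A$ is not HD. By Theorem A and the proof of Lemma 1, Adam has a finite-memory winning strategy in the quotient of the 2-token game. Every play following it produces a word of $L(A)$ and a rejecting run for Eve. By imagining his two tokens, Adam wins the letter game. This proves determinacy.

We now build a timed automaton $B$ that generates these plays, guessing Eve's moves one round late. The delay idea comes from [BHLP24].

After $j\ge1$ letters, the location of $B$ holds Adam's memory and the type of the position at the start of round $j$. It has $3n$ virtual clocks for the three tokens, on which the resets of round $j$ have not yet been performed. A further clock $v$ is reset at every event.

To read letter $j+1$, the automaton chooses a legal direction for Eve in round $j$. This determines Adam's directions, the pending resets, the next type, and the effect that Adam prescribes next. The true value of a token's clock is the value of $v$ if its reset is pending, and is the stored value otherwise.

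The edge requires the new letter to have the prescribed effect. This is a condition on its component in $\Gamma$ and on the region of the true values. The edge then stores the true values and resets $v$. The first letter is treated in the same way, with nothing pending.

The automaton $B$ has no reachable dead end. Each of its infinite runs describes a play following Adam's strategy, and so reads a word of $L(A)$. If Adam controls $B$ while Eve builds a run of $A$, he can always choose the direction that Eve actually took in the previous round. Her run is then rejecting.

Regarded as an arena owned entirely by Adam, $B$ shows that $A$ is not good for timed games. With all its runs declared accepting, and completed by a rejecting sink, it shows that $A$ is not guidable. ∎

In *good-enough synthesis* [AK20], the environment supplies delays and inputs, and the system answers each input with an output. The system must satisfy the specification on every input word for which some output sequence does.

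**Corollary 9.** Good-enough realisability of a deterministic timed parity specification is decidable in EXPTIME.

*Proof.* Move the output letter from the alphabet into the direction. Resolvers of the resulting timed automaton are exactly the good-enough strategies. Apply Theorem A. ∎

## 6. Determinising timed Büchi automata

**Proof of Theorem C.** Take $m=0$ and $K=1$, and replace $A$ by the minimal refinement of Section 3.1. Write $q\succeq r$ if Eve wins the token game from $(q;r)$ in which her run must beat Adam's. Lemma 5 gives, for each $p\in U$, a state $z$ of $\widehat A$ with
$$p\succeq z,\qquad z\succeq z,\qquad G(z;p).\tag{2}$$
We first replace $z$ by a state that can be read off from the clocks of $p$.

Let $\nu$ be the valuation of $p$. Let $F$ consist of $0$ and the fractional parts of the values $\nu(x)\le M$. For $s\ge0$, let $s^-$ be the largest number at most $s$ whose fractional part lies in $F$. For $j\ge1$ put
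$$h_j(s)=s^-+\frac{s-s^-}{j}.$$
The map $h_j$ is strictly increasing and commutes with adding $1$. It fixes the integers and all values $\nu(x)\le M$.

Replace the clock values of $z$ above $M$ by $M+1$, and then apply $h_j$ to its clock values to obtain $z_j$. The pairs $(p,z_j)$ and $(p,z)$ have the same type, so every $z_j$ satisfies (2).

Apply Proposition 8 to $\widehat A$, obtaining an extension $B$. A subsequence of $z_j$ converges to a state $z^*$ of $B$, which satisfies (2) by Lemma 1(2). Each clock value of $z^*$ has the form
$$c\quad\text{or}\quad\nu(x)+c,\qquad\text{where }c\in\mathbb Z,\ |c|\le M+1,\ \nu(x)\le M.\tag{3}$$

Do this for one representative $p$ of each type in $U$. For any $p'$ of the same type, define $z^*(p')$ by the same location and the same expressions (3). The region of $p'$ determines all comparisons of these expressions and their differences with integers. Hence $(p',z^*(p'))$ has the same type as $(p,z^*)$, and it satisfies (2).

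The deterministic automaton maintains a state $p$ of $A$ and a state $z$ of $B$, and works in phases. Initially $p$ is the initial state of $A$. At the start of each phase it sets $z=z^*(p)$. During the phase:

- $z$ follows a winning strategy for $z\succeq z$ against an imaginary token that copies it;
- $p$ follows a winning strategy for $p\succeq z$ against the run of $z$.

It emits the priorities seen by $p$. A phase ends when $p$ sees $0$.

Every word it accepts is in $L(A)$. Conversely, let the input be in $L(A)$. At the start of any phase, (1) and (2) show that the remaining word is in $L(p)\subseteq L(z)$. So some run from $z$ sees $0$. By Lemma 6 the maintained run of $z$ sees $0$, and $p$ sees $0$ no later. Every phase therefore ends, and the word is accepted.

Both games used here are safety games, so the strategies can be chosen positional in their quotients during a phase. Their moves depend only on the locations, the letter in $\Gamma$, and the joint regions of $(p,z)$ before and after the delay.

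Store the region before the delay in the location. Represent each clock of $z$ as a virtual clock plus a stored integer offset, so that (3) is implemented by copies and resets. Offsets do not accumulate, since the clocks of $p$ have none. All required tests are guards with constants $O(M)$.

This gives a deterministic timed Büchi automaton of exponential size with $2n+1$ physical clocks. Such an automaton can be found effectively by enumeration, because language equivalence of HD timed automata is decidable [BHLST24]. ∎

The conjecture in [BHLST24] suggested determinising through resolvers based on regions and finite additional memory. Our resolver also uses additional clocks, and these cannot be avoided. The following example adapts the untimed Büchi example of [BKKS13].

**Proposition 10.** There is an HD timed Büchi automaton with one clock such that, for every bound $M$, no resolver depends only on the history of its locations and clock regions.

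*Proof.* Use a one-letter alphabet and split the word into blocks of four events, with delays $t_1,t_2,t_3,t_4$. A block has *value* $1$ if $t_2<1$, value $2$ if $t_2\ge1$ and $t_4<1$, and value $3$ otherwise. A *repetition* is a pair of consecutive blocks of equal value.

Between blocks, the automaton is in its initial location $\iota$ or in one of $k_1,k_2,k_3$.

- From $k_v$, it computes the value $v'$ of the next block by resetting its clock at the first and third events. If $v'=v$, it moves to $\iota$ with priority $0$. Otherwise it moves to $k_{v'}$.
- From $\iota$, it guesses a value $g$ at the first event and checks it. It moves to $k_g$ if the guess is correct, and to $\iota$ otherwise. For $g=1$, it resets the clock only at the first event and tests only $t_2$.

All other priorities are $1$. An accepted word has infinitely many repetitions. On any word with infinitely many repetitions, guessing the value of the previous block gives an accepting run. So the automaton is HD and accepts exactly these words.

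Fix a strategy that sees only locations and regions. Adam always plays $t_1=t_3=M+1$ and $t_2,t_4\in\{1/2,2\}$, so he can predict each guess. When Eve guesses $1$, blocks of values $2$ and $3$ give her the same history. She therefore makes the same next guess $g$ after either.

If Eve is about to guess $1$, Adam plays two blocks with one value from $\{2,3\}\setminus\{g\}$. Otherwise he plays one block of value $1$. He repeats this forever. Every guess is wrong, yet the word has infinitely many repetitions. So the strategy is not a resolver. ∎
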